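# Incompressible surfaces in the complements of random closed braids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that for $n\ge 3$ the closure of a random $n$-braid has, with probability tending to one, an essential tangle decomposition, and a closed essential surface in its complement which survives every totally nontrivial surgery. This holds for every finite symmetric generating set. In particular, almost all manifolds obtained by such surgeries are Haken.

&nbsp;

Every link in $S^3$ is a closed braid, and every closed orientable 3-manifold is obtained by surgery on a link. Finkelstein and Moriah [FM1, FM2] found closed essential surfaces in the exteriors of knots with highly twisted plat projections. Wu [Wu2] weakened their hypotheses, and showed that under a mild condition on the components the surfaces survive all totally nontrivial surgeries on the link. Surfaces in the exteriors of closed 3-braids were studied in [LP, Fi]. In the other direction, Agol [Ag] constructed links with arbitrarily many components and no closed essential surface, and asked how common manifolds without such surfaces are.

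One standard way to make this question precise is to close up a long random braid. The resulting link is known to be hyperbolic with probability tending to one [Ma, It]; see [WZ] for a counting version which includes the surgered manifolds. The constructions for plats do not apply to it, since they need an unbroken chain of twist boxes running the length of the diagram. We will prove that the conclusions of Wu's theorem nevertheless hold for almost all closed braids. Our argument uses only a bounded number of twist boxes, however long the braid is. By changing strands at these boxes we find a split link inside the diagram, and we show that a minimal splitting sphere is essential for most values of their twist numbers.

Denote by $B_n$ the braid group and by $PB_n$ the pure braid group. Let $H$ be a group with $PB_n\subset H\subset B_n$, and let $\mu$ be a finitely supported probability measure whose support generates $H$ as a semigroup. We say that $\mu$ is *centered* if every homomorphism $H\to\mathbf R$ has mean zero. Symmetric measures are centered. Let $g_1,g_2,\dots$ be independent with law $\mu$, put $\beta_m=g_1\cdots g_m$, and let $L_m$ be the closure of $\beta_m$.

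We write $E(L)$ for the exterior of a link $L$, and $L(r)$ for the result of surgery along a list $r$ of slopes, one on each component. The list is *totally nontrivial* if it contains no meridian.

**Theorem 1.** *Suppose $n\ge3$ and $\mu$ is centered. Then the following hold with probability tending to one as $m\to\infty$.*

*(i) There is a sphere $S$, meeting each component of $L_m$ in at least four points, such that $S\cap E(L_m)$ is incompressible.*

*(ii) There is a closed essential surface $F$ in $E(L_m)$ such that, for every totally nontrivial $r$, the manifold $L_m(r)$ is irreducible and $F$ is incompressible in it. In particular, all these manifolds are Haken.*

**Corollary 2.** *Let $n\ge3$.*

*(i) Consider the words of length $m\equiv n-1 \pmod 2$ in $\sigma_1^{\pm1},\dots,\sigma_{n-1}^{\pm1}$ whose closures are knots. The proportion for which every nontrivial surgery is Haken tends to one.*

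*(ii) Consider open books whose page is a planar surface with $n+1$ boundary components. Let the monodromy be given by a random walk on the mapping class group, with respect to any finite symmetric generating set. Then the manifold is Haken with probability tending to one.*

*Remark.* (1) Closed 2-braids have no closed essential surfaces of positive genus in their exteriors, so the bound $n\ge 3$ is sharp.

(2) In Theorem 1(ii) the slopes may depend on the braid, and integral slopes are included.

(3) Lemmas 3 to 6 below involve neither braids nor probability. They give a criterion which applies to any link.

(4) The proof needs two closed curves with linking number zero, each running once around the braid axis. This is where we use that $\mu$ is centered. We make no claim about measures with drift, about plat closures, or about the random Heegaard splittings of [DT].

&nbsp;

A *box* for a link $L$ is a ball in which $L$ consists of two vertical strings with some number of half twists. Fix finitely many disjoint boxes. The components of $L$ outside the boxes are called *edges*.

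A *skeleton* is a two component link $J=J_1\cup J_2$ which lies in $L$ outside the boxes, and meets each box in a single monotone arc from a top endpoint to a bottom endpoint. For one parity of the twist number this arc can be taken to be a string of $L$. We call this the *matching parity*. For the other parity, $J$ *jumps* from one string to the other. Let $\hat J_i$ be the union of $J_i$ and the boxes it meets. The sets $\hat J_1$ and $\hat J_2$ are connected and disjoint.

We will use boxes of two kinds. The twist number of a *free box* is regarded as a variable. A *clasp* is a box with four half twists in which $J_1$ follows one string, and it comes with a disk $\Delta$, its *face*. The interior of $\Delta$ misses $L$ and the boxes. Its boundary consists of the vertical side of the box joining the ends of the other string, the two edges issuing from these ends, and an arc on $\hat J_2$. Different faces are required to be disjoint. The model is the middle box of the braid $\sigma_2^{k}\sigma_1^4\sigma_2^{k'}$, with $J_1$ and $J_2$ in the first and third positions, and $\Delta$ the region of the diagram between the two outer boxes.

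A sphere $S$ transverse to $L$ is *allowable* if it separates $\hat J_1$ from $\hat J_2$ and meets each face in a single arc. This arc then joins the two edges on the boundary of the face. Let $V_i$ be the ball bounded by $S$ which contains $J_i$. Each clasp determines a string of $L\cap V_1$ with the same endpoints as $S\cap\Delta$, which we call an *ear*. Let $U$ be obtained from $V_1$ by removing open tubular neighborhoods of the ears. An ear together with $S\cap\Delta$ has linking number $\pm2$ with $J_1$. Hence

$$\text{every loop on }\partial U\text{ has even linking number with }J_1. \tag{1}$$

A properly embedded disk $D$ in a 3-manifold $V\subset S^3$ is *bad* if it meets $L$ transversely in at most one point, and $\partial D$ bounds no disk on $\partial V$ which meets $L$ in at most one point.

Suppose a bad disk is surgered along a circle or an arc, using a disk disjoint from $L$. Then one of the resulting disks is bad. This is clear for a circle. For an arc, one of the two new disks misses $L$. If that one is not bad, then by parity its boundary is trivial in $\partial V-L$, so the boundary of the other is isotopic to $\partial D$ in $\partial V-L$.

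**Lemma 3.** *If $S_0$ is allowable, then there is an allowable sphere $S$, meeting each edge no more often than $S_0$ does, such that neither $V_1$ nor $V_2$ contains a bad disk disjoint from the boxes.*

*Proof.* Among the allowable spheres satisfying the condition on edges, choose $S$ with $|S\cap L|$ minimal. Suppose there is a bad disk $D$ disjoint from the boxes, and choose it to meet the faces in as few components as possible. Since $\partial D$ has linking number zero with each $J_i$, the disk $D$ misses $J$.

By the observation above, $D$ meets a face $\Delta$ in no circle, and in no arc with both ends on $S$. The only remaining possibility is an arc from $S$ to the point $D\cap L$. This cuts a triangle off $\Delta$. Sliding $D$ across the triangle removes the point $D\cap L$, and moves $\partial D$ across one point of $S\cap L$. Before the move each side of $\partial D$ on $S$ had an odd number of such points, hence at least three. So the new disk is still bad. Therefore $D$ misses all the faces.

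Compress $S$ along $D$. Exactly one of the two resulting spheres, say $S'$, separates $\hat J_1$ from $\hat J_2$. It must meet every face, so it is allowable. The other sphere bounds a ball disjoint from $\hat J_1\cup\hat J_2$, so it meets each edge an even number of times. Thus if $D$ meets an edge, so does the part of $S$ which was discarded. It follows that $S'$ meets each edge no more often than $S$ does. Since $D$ is bad, $|S'\cap L|<|S\cap L|$, a contradiction. ∎

The choice of $S$ involves only the exterior of the boxes, so we take it to be independent of the twist numbers. In the next proof we cut off the clasps by twice punctured disks, as in [Wu2, Lemma 5].

**Lemma 4.** *Let $S$ be as in Lemma 3, with $|S\cap L|\ge4$. Then $U$ contains no bad disk disjoint from the free boxes.*

*Proof.* For each clasp, let $Z$ be a regular neighborhood in $V_1$ of the union of the box and $\Delta\cap V_1$. This is a ball containing the ear and an arc of $J_1$. Its frontier is a disk $Q$ meeting $J_1$ twice. The manifold $Z\cap U$ is a solid torus, and $J_1\cap Z$ together with an arc on $Q$ forms a loop $\gamma$ of winding number $\pm2$ in it.

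Suppose there is a bad disk $D$ disjoint from the free boxes, chosen to meet the disks $Q$ minimally. By (1), $D$ misses $J_1$. Hence no circle of $D\cap Q$ encloses exactly one point of $J_1\cap Q$. Also no arc of $D\cap Q$ separates these two points: by (1) such an arc, closed up along $\partial D$, would have odd linking number with $J_1$. By minimality, all components of $D\cap Q$ are therefore circles enclosing both points.

If there is such a circle, take one which is innermost on $D$, bounding $D'\subset D$. If $D'\subset Z$, it cuts off from $Z\cap U$ a ball containing $\gamma$, which is impossible. Otherwise the union of $D'$ and an annulus on $Q$ gives a disk in $V_1$ which misses all boxes and has boundary $\partial Q$. This disk is bad because $|S\cap L|\ge4$, contradicting Lemma 3.

So $D$ misses every $Q$. If it lies in some $Z\cap U$, then either it is a meridian disk disjoint from $\gamma$, or it cuts off a ball containing $\gamma$. Both are impossible. Otherwise, by Lemma 3, $\partial D$ bounds a disk on $S$ containing at most one point of $L$. That disk contains no $Z\cap S$, so it lies on $\partial U$, and $D$ is not bad. ∎

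We need the following theorem, which combines [Wu1, Theorem 1] and [CGLS, Theorem 2.4.3]. Let $M$ be a compact orientable irreducible 3-manifold, let $\Sigma$ be an incompressible component of $\partial M$, and let $T$ be another component which is a torus.

(a) If no incompressible annulus joins $\Sigma$ to $T$, then any two filling slopes on $T$ for which $\Sigma$ compresses have distance at most one.

(b) If there is such an annulus, with slope $r_0$ on $T$, and $M\neq T\times I$, then every slope for which $\Sigma$ compresses has distance at most one from $r_0$.

Let $R$ be the number of free boxes. For $k\in\mathbf Z^R$, write $L(k)$ for the link with these twist numbers. Call $k$ *good* if neither $U$ nor $V_2$ contains a bad disk for $L(k)$.

**Lemma 5.** *Let $S$ be as in Lemma 4, and let $K$ be a set of $N$ integers. Then the proportion of good vectors in $K^R$ is at least $1-3R/N$.*

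*Proof.* Let $V$ be $U$ or $V_2$. Remove some of the free boxes from $V$, assign twist numbers to the others, and let $M$ be the double cover branched over $L$. Let $\Sigma$ be the preimage of $\partial V$. By the equivariant loop theorem [MY], if $\Sigma$ is compressible, it has a compressing disk which is either disjoint from its image under the covering involution, or invariant with one fixed point. Hence $\Sigma$ is compressible if and only if $V$ has a bad disk missing the removed boxes.

The boundary of a removed box lifts to a torus $T$. Putting the box back with $j$ half twists is the filling of $T$ along the integral slope $j$, where the slope $\infty$ is a lift of the horizontal circle around the two strings. If $\Sigma$ is incompressible in $M$, then by (a) and (b) one of the following holds.

($*$) $\Sigma$ compresses for at most three integers $j$.

($**$) An annulus joins $\Sigma$ to the slope $\infty$ on $T$.

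If $M$ is reducible, we apply the theorem to the irreducible summand containing $\Sigma$; when $T$ is not in that summand, ($*$) is immediate. In case ($**$), twisting along the annulus shows that $\Sigma$ compresses for all $j$ or for none. If $\Sigma$ is compressible in $M$, it compresses for all $j$. Applying this with only one box removed, we see that *a line in $\mathbf Z^R$ parallel to a coordinate axis which contains a good vector contains at most three vectors that are not good.*

Next we find one good vector. Start with all the free boxes removed. Then $\Sigma$ is incompressible, by Lemmas 3 and 4. Put the boxes back one at a time, always with the matching parity. At each stage the part of $J$ outside the removed boxes is contained in $L$. So the mod 2 linking number with the component $J_i\subset V$ defines a homomorphism $\pi_1M\to\mathbf Z/2$. It vanishes on $\Sigma$, by (1) if $V=U$, and trivially if $V=V_2$. It is nonzero on the slope $\infty$, because $J_i$ passes once through the box. Thus ($**$) fails, and by ($*$) we can choose the next twist number so that $\Sigma$ stays incompressible.

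Finally, start from this good vector, and replace its coordinates one at a time by independent uniform elements of $K$. Each step takes a good vector to a good vector with probability at least $1-3/N$. ∎

The midpoints of the ears on a component of $L$ cut it into arcs. We say that the component is *balanced* if it contains an ear, and each of these arcs contains fewer than half of the points in which the component meets $S$. The next lemma uses nested tubing, as in [Oe, CGLS], and Menasco's observation [Me] that two meridional annuli protect a surface under surgery.

**Lemma 6.** *If $k$ is good and every component of $L=L(k)$ is balanced, then $L$ has properties (i) and (ii) of Theorem 1.*

*Proof.* Put $P=S\cap E(L)$ and $X_i=V_i\cap E(L)$. The boundary of $X_i$ consists of $P$ and one tube for each string. Every component of $L$ meets $S$, so $X_i$ is irreducible. Since $k$ is good, $P$ is incompressible in $X_2$, and the union of $P$ with any set of ear tubes is incompressible in $X_1$. A balanced component has at least three ears, so (i) follows.

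Consider a component which meets $S$ in $2p$ points. Start at any ear, take the last ear reached after passing at most $p$ of these points, and then take the next ear. The three ears cut the component into arcs containing $p_1,p_2,p_3$ points, with $0<p_j\le p$. View the component as the boundary of a disk. Around the ear opposite to the $j$-th arc draw $p-p_j$ nested chords, joining the nearest points on its two sides. This pairs all $2p$ points by disjoint chords. Every complementary region has at least two chords on its boundary, except for regions which cut off one of the three ears.

Let $r$ be totally nontrivial. The solid torus attached along this component is Seifert fibered over the disk, with meridians of $L$ as fibers. Place its core over a region having at least two chords. Let $F$ be the union of $P$ with the vertical annuli over the chords, for all components of $L$. Then $F$ is a closed connected surface of genus at least two. It misses the cores, and as a surface in $E(L)$ it does not depend on $r$.

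A chord has an even number of points on each side, so each region is adjacent to tubes of only one $X_i$. Hence $F$ cuts $L(r)$ into two pieces, each consisting of some $X_i$ and solid tori. The regions with one chord only add collars to ear tubes, and we ignore them. Thus each solid torus is attached along at least two tubes, and $F_i=F\cap X_i$ is incompressible in $X_i$.

The attaching tubes are incompressible on both sides, and the annuli of $F$ are incompressible in the solid tori. No disk in a solid torus meets the attaching tubes in just one spanning arc, since there are at least two tubes. There is no such disk in $X_i$ either. Otherwise the frontier of a neighborhood of the disk and the tube would be a disk whose boundary cuts a pair of pants off $F_i$, and incompressibility would force $F_i$ to be an annulus.

The usual argument with innermost circles and outermost arcs now shows that both pieces are irreducible and have incompressible boundary. So $L(r)$ is irreducible and $F$ is incompressible in it. It follows that $F$ is also essential in $E(L)$. ∎

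We now turn to closed braids, whose strands we regard as moving points of $\mathbf C$. Given two moving points $z_1,z_2$, the *normalized path* of a third point $z$ is $(z-z_1)/(z_2-z_1)$, a path in $\mathbf C-\{0,1\}$. Its *reduced length* is the least number of crossings with the line $\operatorname{Re}z=1/2$ among paths homotopic to it relative to the endpoints.

**Lemma 7.** *Suppose $L$ is a closed braid, and $J_1,J_2$ are closed 1-braids $z_1,z_2$ with linking number zero. Then there is a sphere $S_0$ separating them which meets the braid solid torus in the set of points equidistant from $z_1$ and $z_2$. If $S_0$ is allowable, then every allowable sphere meets an edge joining two boxes in at least as many points as the reduced length of its normalized path.*

*Proof.* The winding number of $z_2-z_1$ is zero, so normalization is achieved by an isotopy. We may therefore assume that $J=\{0,1\}\times S^1$. Cap off the annulus $\operatorname{Re}z=1/2$ by two meridian disks of the complementary solid torus to get $S_0$.

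We have $\pi_1(S^3-J)=\pi_1(\mathbf C-\{0,1\})$, and the tree dual to the lifts of $S_0$ is the tree dual to the lifts of the line. Extend the edge through its boxes to a thin neighborhood of $J$. The ends of a lift then lie at vertices of this tree whose distance is the reduced length. Any two splitting spheres of a two component link are isotopic in its exterior, so every allowable sphere gives the same tree and the same vertices. ∎

Label the strands of a braid $g$ by their initial positions. Let $\ell_{ij}(g)$ be half the signed number of crossings between strands $i$ and $j$, and put
$$f(s)=\ell_{13}(\beta_s)-\ell_{12}(\beta_s).$$
Take the base points to be $2,4,\dots,2^n\in\mathbf C$, and fix a generic geometric braid for each element of the support of $\mu$. There is then a constant $C$ such that, in each of these braids and for any two of its strands, the remaining strands are equidistant from those two at most $C$ times in total.

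**Lemma 8.** *The random walk has the following properties as $m\to\infty$.*

*(i) The random variables $\max_{s\le m}|\ell_{ij}(\beta_s)|/\sqrt m$ are bounded in probability.*

*(ii) The process $f(\lfloor xm\rfloor)/\sqrt m$, $0\le x\le1$, converges in law to a Brownian motion with positive variance.*

*(iii) There is $c>0$ such that, for fixed $0\le x<y\le1$, the following holds with probability tending to one. Between times $xm$ and $ym$, the normalized path of any strand with respect to any two others has reduced length at least $c(y-x)m$.*

*Proof.* Cut the walk at the times when $\beta_s$ is pure. The pieces are independent and identically distributed, their lengths have exponential tails, and every pure braid occurs with positive probability as a product of consecutive pieces.

The permutation walk has uniform stationary measure on $H/PB_n$, so during one piece it visits each state once in expectation. Hence the mean of $\ell_{ij}$ on a piece is the $\mu$-mean of
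$$g\mapsto\sum_{\pi\in H/PB_n}\ell_{\pi(i)\pi(j)}(g).$$
This map is a homomorphism on $H$, so the mean is zero. Also $\ell_{13}-\ell_{12}$ does not vanish on $PB_n$. Now (i) and (ii) follow from Donsker's theorem and the law of large numbers for the lengths of the pieces.

The normalized path defines a surjection from $PB_n$ to the free group $\pi_1(\mathbf C-\{0,1\})$, which acts nonelementarily on the tree in the proof of Lemma 7. By [MT, Theorem 1.2], a nonelementary random walk on a countable group of isometries of a separable Gromov hyperbolic space almost surely escapes at a positive linear rate. Applying this to the pieces gives (iii). ∎

For $i<j$ let $\tau_{ij}$ be a half twist exchanging positions $i$ and $j$. For distinct $i,w,j$ let $\gamma_{iwj}$ be a braid carrying these positions to $1,2,3$. Consider the words
$$\Phi=\prod_{(i,w,j)}\gamma_{iwj}\,\sigma_2^{*}\sigma_1^4\sigma_2^{*}\,\gamma_{iwj}^{-1},\qquad \Psi=\prod_{i<j}\tau_{ij}^{*},\qquad G=\sigma_2^{*}\,\Phi\,\Psi\Psi\Psi\,\Phi ,$$
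where each occurrence of $*$ in $G$ is a separate even parameter. Every such $G$ is a pure braid.

We next locate copies of $G$ in the walk. Choose $d$ so that the identity is a product of $d$ elements of the support of $\mu$. Given $N$, let $K=\{2d,4d,\dots,2Nd\}$. With parameters in $K$, the braid $G$ is a product of fixed pure braids and $d$-th powers of pure braids. So all these braids can be written as words in the support of $\mu$ with lengths congruent modulo $d$, and after padding, with one common length $t>1$. Hence the law of $\beta_t$ is at least $\delta$ times the law of $G$ with independent uniform parameters in $K$, for some $\delta>0$.

We may therefore generate $g_1,g_2,\dots$ in independent blocks, each having length $1$ or $t$ according to a fair coin. A block of length $t$ is *marked* with probability $\delta$, and the product of a marked block is $G$ with uniform parameters. This does not change the law of the walk. A *station* is a marked block which begins at a time when $\beta_s$ is pure. Since $G$ is always pure, the positions of the stations do not depend on their parameters. Given these positions and all letters outside the stations, the parameters are independent and uniform in $K$.

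**Lemma 9.** *Fix $N$ and $0\le x<y\le1$. With probability tending to one,*

*(i) every subinterval of $[0,m]$ of length $\log^2m$ contains a station;*

*(ii) every integer $v$ with $|v|\le\log^3m$ equals $f(s')-f(s)$, where $s<s'$ are starting times of stations in $[xm,ym]$.*

*Proof.* The pieces from one station to the next are independent and identically distributed, and their lengths have exponential tails. This gives (i).

The increments of $f$ over these pieces are integers, with mean zero and finite variance. Every integer has positive probability, since any pure braid can be spelled by blocks of length one. By the local central limit theorem, a sum of $\lceil\log^6m\rceil$ consecutive increments equals $v$ with probability at least $c'/\log^3m$, where $c'>0$ does not depend on $m$ or $v$.

The first $\lfloor\sqrt m\rfloor$ pieces after time $xm$ provide at least $m^{1/3}$ independent trials, and by (i) they end before time $ym$. The probability that some $v$ is missed is at most
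$$(2\log^3m+1)\exp(-c'm^{1/3}/\log^3m),$$
which tends to zero. ∎

*Proof of Theorem 1.* Fix $\epsilon>0$ and an integer $q>\max(20,\,8C/c)$. Below we choose further constants $a$ and $u$, depending only on $\mu$, $q$ and $\epsilon$. We then take
$$N\ge 3(4nq+2u+2)/\epsilon ,$$
and finally let $m\to\infty$.

*A provisional skeleton.* For $0\le j<q$, call the first station after time $jm/q$ the $j$-th *main station*. Let $W_j$ be the part of the closed braid between this main station and the next, so that $W_{q-1}$ runs through the closure.

Let $(J_1,J_2)$ enter $W_j$ at positions $(2,1)$, $(3,2)$ or $(1,3)$, according as $j\equiv0,1$ or $2\pmod 3$, and follow the strands through $W_j$. In a main station they follow the strands, except in $\Psi\Psi\Psi$, where they jump to the positions required next. Each jump is to a position not occupied by the other curve. Since $n\ge3$, at most three jumps are needed, one in each copy of $\Psi$. The boxes at which they jump are declared free.

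In each copy of $\Phi$ in a main station, let $(i,j)$ be the current positions of $(J_1,J_2)$. For every other position $w$, declare the middle box of the factor indexed by $(i,w,j)$ to be a clasp, and its two outer boxes to be free. All other twist regions are regarded simply as parts of edges. We now have a skeleton with at most $4nq$ free boxes.

Its linking number $\lambda$ is a sum of $q+1$ differences of values $\ell_{ij}(\beta_s)$, and a term bounded independently of $m$. By Lemma 8(i), we can choose $a$ so that $|\lambda|\le a\sqrt m$ with probability at least $1-\epsilon$, for all large $m$.

*Making the linking number zero.* In $W_0$, the curve $J_2$ follows strand 1 and $J_1$ follows strand 2. Suppose we let $J_1$ jump to strand 3 in the initial box $\sigma_2^*$ of a station starting at time $s$, and jump back in that of a station starting at time $s'$. This changes the linking number by $f(s')-f(s)$.

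Divide $[m/(3q),\,2m/(3q)]$ into $u$ equal intervals. By Lemma 8(ii), the increments of $f/\sqrt m$ over them converge to independent centered Gaussians with variance proportional to $1/u$. The sum of their positive parts has order $\sqrt u$, as does the sum of their negative parts. So we can choose $u$ such that, for large $m$, with probability at least $1-\epsilon$ the positive increments of $f$ add up to more than $2a\sqrt m$ and the negative ones to less than $-2a\sqrt m$.

By Lemma 9(i), shrinking each interval so that it begins and ends at stations changes its increment by $O(\log^2m)$. Use, in order, the intervals whose increments have sign opposite to that of $\lambda$, and stop at a suitable station in the last one used. This reduces the linking number to $O(\log^2m)$. By Lemma 9(ii), one more pair of jumps in $[2m/(3q),\,m/q]$ makes it zero.

Thus, with probability at least $1-2\epsilon-o(1)$, there is a set of at most $2u+2$ such jumps in $W_0$ which makes the linking number zero. Whenever there is one, choose it by a fixed rule from $\lambda$, the positions of the stations, and the increments of $f$ between stations in $W_0$. Declare the corresponding boxes free. The number of free boxes is now $R\le4nq+2u+2$.

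*The twist numbers are good.* A box containing only one arc of $J$ contributes nothing to $\lambda$. A box between strands 2 and 3 contributes nothing to $f$. So the choices just made do not depend on the parameters of the free boxes in the main stations, or on those of the initial boxes of the stations in $W_0$. It follows that, conditioned on these choices and on the braid outside the free boxes, the $R$ twist numbers are still independent and uniform in $K$.

Outside the stations containing free boxes, draw the braid using the fixed representatives of the letters $g_s$. Inside them, draw the word $G$ with thin boxes. In each factor containing a clasp, keep $J_1$ and $J_2$ stationary around its three boxes, and let the third strand move along the segment between them, from $J_2$ to $J_1$ and back. Then the sphere $S_0$ of Lemma 7 is allowable. It meets $L_m$ in at most $Cm/q+o(m)$ points in each $W_j$, and in a bounded number of points in the main stations.

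Let $S$ be given by Lemma 3. By Lemma 5, the conditional probability that the twist numbers are good is at least $1-3R/N\ge1-\epsilon$.

*Every component is balanced.* Consider a strand which passes through some $W_j$ with $j\ge1$ and is not part of $J$ there. It passes through an ear in each of the two adjacent main stations. Hence an arc of $L_m$ between consecutive ears either lies in one such $W_j$ and the adjacent main stations, or meets $S_0$ only in $W_0$ and the main stations. By Lemma 3 it therefore meets $S$ in at most $Cm/q+o(m)$ points. For large $m$ this is less than $cm/8$.

On the other hand, each component contains a strand of $\beta_m$. That strand is not part of $J$ in at least $\lfloor(q-2)/3\rfloor$ of $W_1,\dots,W_{q-2}$. In each such $W_j$ it lies on an edge, whose normalized path differs from that between times $jm/q$ and $(j+1)m/q$ by paths of reduced length $O(\log^2m)$. By Lemmas 7 and 8(iii), with probability tending to one, each of these edges meets $S$ at least $cm/q-o(m)$ times. Since $q>20$, the component meets $S$ in more than $cm/4$ points. So it is balanced.

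By Lemma 6, both conclusions of the theorem hold with probability at least $1-3\epsilon-o(1)$. Since $\epsilon$ is arbitrary, the theorem follows. ∎

*Proof of Corollary 2.* (i) Apply Theorem 1 to the uniform measure on the $\sigma_i^{\pm1}$. The permutation of $\beta_m$ becomes equidistributed among the permutations of its parity. So for $m\equiv n-1\pmod2$ the probability that $L_m$ is a knot tends to $2/n$. The conclusion of the theorem therefore still has probability tending to one after conditioning on this event.

(ii) The mapping class group of the page is $PB_n\times\mathbf Z^n$. The open book with monodromy $(\beta,v)$ is obtained by integral surgery on the closure of $\beta$. The projection of the walk to $PB_n$ is symmetric, finitely supported and generating, so Theorem 1(ii) applies with $H=PB_n$. ∎
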